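\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\bb{\mathbf b}\def\be{\mathbf e}\def\bt{\mathbf t}\def\bu{\mathbf u}
\def\bv{\mathbf v}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bL{\mathbf L}\def\bzero{\mathbf 0}
\def\btau{\boldsymbol\tau}\def\balp{\boldsymbol\alpha}\def\bxi{\boldsymbol\xi}
\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cN{\mathcal N}
\def\cT{\mathcal T}\def\cY{\mathcal Y}
\def\fS{\mathfrak S}\def\fM{\mathfrak M}\def\fa{\mathfrak a}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Linear inequalities on a cubic hypersurface]{Linear inequalities on a cubic hypersurface:\\ the threshold for the $h$-invariant}
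\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an integral cubic form with $h$-invariant $h$, and let $L_1,\ldots,L_r$ be real linear forms, no nontrivial real linear combination of which is rational. Chow counted the integer solutions to $C(\bx)=0$, $|\bL(\bx)-\btau|<\eta$ asymptotically when $h>16+8r$. We prove his formula for $h\ge 14+3r$, and for $h\ge 3r-\sqrt r$ if $r$ is large. For every $r$, we also construct a system with $h>3r-13\sqrt r$ that has no solution at all. The threshold is therefore $3r-\Theta(\sqrt r)$.
\end{abstract}

\maketitle

\section{Introduction}

Following Sargent's work on quadrics \cite{Sar}, Chow \cite{Chow} used the circle method to study the values of real linear forms at the integer zeros of a cubic form. He asked for a reduction in the number of variables needed, and suggested van der Corput differencing as a means to this end. In this paper we determine the cost of each linear inequality in his main theorem.

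Let $C$ be a nonzero cubic form in $n$ variables with integer coefficients. Its \emph{$h$-invariant} $h=h(C)$ is the least codimension of a subspace of $\bQ^n$ on which $C$ vanishes. Let $\bL=(L_1,\ldots,L_r)$ be real linear forms such that
\begin{equation}\label{irr}
\balp\cdot\bL\text{ has rational coefficients for no }\balp\in\bR^r\setminus\{\bzero\}.
\end{equation}
Given $\btau\in\bR^r$ and $\eta>0$, we consider the system
\begin{equation}\label{system}
C(\bx)=0,\qquad |\bL(\bx)-\btau|<\eta,
\end{equation}
where $|\cdot|$ is the supremum norm. Put $w(\bx)=\exp(-\sum_{j\le n}(1-x_j^2)^{-1})$ for $|\bx|<1$ and $w(\bx)=0$ otherwise. Let $N_w(P)$ be the sum of $w(\bx/P)$ over the solutions $\bx\in\bZ^n$ to \eqref{system}.

The local densities are as follows. The singular series is
\[
\fS=\sum_{q\ge1}q^{-n}\sum_{\substack{a\bmod q\\(a,q)=1}}S_{q,a},\qquad
S_{q,a}=\sum_{\by\bmod q}e(aC(\by)/q).
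\]
Let $V=\{\bx\in\bR^n:\bL(\bx)=\bzero\}$, and normalise Lebesgue measure $\mu$ on $V$ so that $\d\bx=\d\mu\d\bL$. The singular integral is
\[
\chi_w=\int_\bR\cI(\gamma)\d\gamma,\qquad \cI(\gamma)=\int_Vw(\bx)e(\gamma C(\bx))\d\mu(\bx).
\]
Fourier inversion gives $\cI(\gamma)=\int_{\bR^r}\int_{\bR^n}w(\bx)e(\gamma C(\bx)+\balp\cdot\bL(\bx))\d\bx\d\balp$, so this is the singular integral of \cite{Chow}.

\begin{thm}\label{thm1}
Assume \eqref{irr}, and that
\[
h\ge14+3r.
\]
Then $\fS$ and $\chi_w$ converge absolutely and are positive, and for any $\btau\in\bR^r$ and $\eta>0$ we have
\begin{equation}\label{asymp}
N_w(P)=(2\eta)^r\fS\chi_wP^{n-r-3}+o(P^{n-r-3})\qquad(P\to\infty).
\end{equation}
\end{thm}

Chow \cite[Theorem 1.1]{Chow} obtained this for $h>16+8r$. For a single inequality, we thus need $h\ge17$ instead of $h\ge25$. The constant $14$ matches the best result known to us in terms of the $h$-invariant when there are no inequalities. That result is due to Bernert \cite{Ber}, building on Heath-Brown \cite{HB}; the original bound of Davenport and Lewis \cite{DL} was $h\ge17$. Bonolis, Browning, Glas and Wang \cite{BBGW} have recently shown that ten variables guarantee a nontrivial zero of $C$, but their asymptotic analysis takes place under the assumption that there is no such zero.

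With many inequalities, one can go below $3r$.

\begin{thm}\label{thm2}
There is an absolute constant $r_0$ such that, for $r\ge r_0$, Theorem \ref{thm1} remains true under the weaker hypothesis $h\ge3r-\sqrt r$.
\end{thm}

A rational linear equation lowers the $h$-invariant by at most one, so one might expect a condition of the shape $h\ge r+O(1)$ to suffice. This is false, even if we ask only for a single solution.

\begin{thm}\label{thm3}
For every $r\ge1$ there exist an integral cubic form $C$ in $3r$ variables with $h(C)>3r-13\sqrt r$, linear forms $L_1,\ldots,L_r$ satisfying \eqref{irr}, and $\btau\in\bR^r$, $\eta>0$, such that \eqref{system} has no integer solution.
\end{thm}

Consequently the coefficient $3$ in Theorem \ref{thm1} is best possible, and the secondary term in Theorem \ref{thm2} has the correct order of magnitude. We do not determine the constant in front of $\sqrt r$, nor the exact threshold for small $r$.

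We can also replace the hypothesis $n>16+9r$ in \cite[Theorem 1.2]{Chow}.

\begin{cor}
If the coefficients of $\bL$ are algebraically independent over $\bQ$ and $n\ge14+4r$, then \eqref{system} has an integer solution.
\end{cor}

Indeed, it is shown in \cite[\S8]{Chow} that such forms satisfy \eqref{irr}, and that \eqref{system} is soluble if $n-h>r$. Otherwise $h\ge14+3r$, and Theorem \ref{thm1} applies.

Chow detects the inequalities by Fourier analysis in $r$ further variables. We instead sum directly over the integer points in a thin slab around $V$. In \S\ref{real} we show that $C$ is suitably nondegenerate on $V$. This rests on Kempf's theorem \cite{Kem}, used in the manner of Derksen \cite{Der} and Kazhdan--Polishchuk \cite{KP}; Kempf's theorem also plays a related role in \cite{BBGW}. In \S\ref{slab} we refine Davenport's count of solutions to bilinear equations \cite{Dav63}, so that each short direction of the slab causes a loss only once. In \S\S\ref{diff}--\ref{minor} we carry over to the slab the method of Heath-Brown \cite{HB}, from which we take mean square van der Corput differencing, the average over denominators, and the idea of combining these with Weyl differencing. We complete the proof of Theorem \ref{thm1} in \S\ref{major}, and prove Theorems \ref{thm2} and \ref{thm3} in \S\ref{many} and \S\ref{obstruction}.

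Throughout, we write
\[
d=n-r,\qquad m=h-3r,\qquad e(x)=e^{2\pi ix}.
\]
The Hessian matrix of $C$ is $M(\bx)$, and $\Phi(\bx,\by,\bz)=\bz\cdot M(\bx)\by$. This trilinear form is symmetric, and $\Phi(\bx,\bx,\bx)=6C(\bx)$. The orthogonal projections onto $V$ and $V^\perp$ are $\pi$ and $\pi'$, and $|\cdot|_2$ is the Euclidean norm. The number $\eps>0$ is arbitrarily small and may change from line to line, and $P$ is large. Unless we say otherwise, implied constants may depend on $C$, $\bL$, $\eps$ and the weight functions.

\section{The real subspace}\label{real}

Let $g$ be the least value of $\codim_VU+\codim_VW$, taken over real subspaces $U,W$ of $V$ such that $\Phi(U,W,W)=0$. We first bound $g$ from below, by the argument of \cite[Proposition 2.4]{KP}.

\begin{lemma}\label{weights}
There exist a basis $\bb_1,\ldots,\bb_n$ of $\bQ^n$ and positive numbers $\omega_1,\ldots,\omega_n$, with $\sum_i\omega_i\le3r+3g/2+\eps$, such that $\Phi(\bb_i,\bb_j,\bb_k)=0$ whenever $\omega_i+\omega_j+\omega_k<3$. In particular $g\ge2m/3$.
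\end{lemma}

\begin{proof}
Take $U,W$ attaining $g$, and a basis of $\bR^n$ containing bases of both. Give a basis vector the weight $v_i=0$, $1/2$ or $1$ according as it lies in both, one or neither of $U,W$. Then $\sum v_i=r+g/2$. If three basis vectors have total weight below $1$, then two lie in $U\cap W$ and the third lies in $U\cup W$, so $\Phi$ vanishes on them.

Choose positive integers $p,p'$ with $r+g/2<p/p'<r+g/2+\eps/3$. Let $G\in{\rm GL}_n$ act on pairs consisting of a form $F$ of degree $3p$ and an $n\times n$ matrix $\Xi$, by
\[
(F,\Xi)\mapsto\bigl((\det G)^{-p'}F\circ G,\ \Xi G\bigr).
\]
Let $G_t$ be diagonal in our basis with entries $t^{v_i+\kappa}$, where $\kappa>0$ is small. As $t\to0^+$ we have $C\circ G_t=O(t)$, so $G_t$ drives the rational point $(C^p,{\rm Id})$ to zero.

Kempf's theorem \cite[Corollary 4.3]{Kem} asserts that if a rational vector in a representation of ${\rm GL}_n$ over $\bQ$ has zero in its orbit closure, then it is driven to zero by a one-parameter subgroup defined over $\bQ$. Such a subgroup is diagonal in some rational basis $(\bb_i)$, with entries $t^{a_i}$. The second component shows that all $a_i>0$. The first shows that $pa>p'\sum a_i$, where $a$ is the least value of $a_i+a_j+a_k$ with $\Phi(\bb_i,\bb_j,\bb_k)\ne0$. We take $\omega_i=3a_i/a$.

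Finally, $C$ vanishes on the span of the $\bb_i$ with $\omega_i<1$. Hence $h\le\sum\omega_i$, and letting $\eps\to0$ gives $g\ge2m/3$.
\end{proof}

The next lemma is a real version of Davenport's argument. Rydin Myerson \cite{RM} proved a closely related estimate in terms of the singular locus.

\begin{lemma}\label{volume}
For $\kappa>0$, the set of $(\bx,\by)\in V^2$ with $|\bx|,|\by|\le1$ and $|\pi M(\bx)\by|\le\kappa$ has measure $O(\kappa^{g-\eps})$.
\end{lemma}

\begin{proof}
We may assume that $g\ge1$ and $\kappa<1$. Given a basis of $V$, let $M_1(\bx)$ be the matrix of $\Phi(\bx,\cdot,\cdot)$ on $V$. Inductively, let $p_k(\bx)$ be the top left entry of $M_k(\bx)$, and if it is nonzero let $M_{k+1}(\bx)$ be its Schur complement. Then $M_k=E_k^TM_1E_k$, where $E_k=E_k(\bx)$ is a $d\times(d-k+1)$ matrix whose bottom square block is the identity, and the first $k-1$ rows of $M_1E_k$ vanish. Only the first $k-1$ rows of $E_k$ vary with $\bx$, so the derivative of $M_k$ at $\bx$ is
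\begin{equation}\label{deriv}
\bu\mapsto E_k^TM_1(\bu)E_k.
\end{equation}
For any matrix $E_k$ of this shape, the map \eqref{deriv} has rank at least $g-k+1$. This follows from the definition of $g$, with $U$ the kernel of the map and $W$ the column space of $E_k$.

In particular $M_1(\bx)$ has rank at least $g$ for almost all $\bx$. For if the generic rank were $k-1<g$, then in a suitable basis $M_k$ would vanish on an open set, although its derivative is nonzero.

Call a basis \emph{good} for $\bx$ if, for each $k\le g$, we have $p_k\ne0$ and all entries of $M_k$ are $O(|p_k|)$. The entries of a symmetric matrix are bounded by a constant times the largest absolute value of its quadratic form at the vectors $\be_i$ and $\be_i+\be_j$. Pivoting on such a vector at each step, we see that a fixed finite set of bases contains a good one for almost every $\bx$. In a good basis $E_1,\ldots,E_g$ are bounded. Moreover, by bounded row operations, the set of admissible $\by$ has measure
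\[
\ll\prod_{k\le g}\min(1,\kappa/|p_k(\bx)|).
\]

By the rank bound, we can select one entry of \eqref{deriv} for each of $k=g,g-1,\ldots,1$ in turn, so that the selected linear forms in $\bu$ are independent. By compactness, when the $E_k$ are bounded we can arrange that some $g\times g$ minor of their coefficient matrix is $\gg1$ in absolute value. Thus, apart from a null set, $\{\bx\in V:|\bx|\le1\}$ is covered by finitely many measurable sets $\mathcal E$ with the following property. One basis is good throughout $\mathcal E$, and there are fixed entries $f_k$ of $M_k$ $(k\le g)$ which, together with $d-g$ of the coordinates, define a rational map whose Jacobian is $\gg1$ in absolute value on $\mathcal E$. This map is bounded on $\mathcal E$, and is $O(1)$-to-one there by B\'ezout's theorem. As $f_k\ll|p_k|$, a change of variables gives
\[
\int_{\mathcal E}\prod_{k\le g}\min(1,\kappa/|p_k|)\d\mu\ll\Bigl(\int_{|f|\ll1}\min(1,\kappa/|f|)\d f\Bigr)^g\ll\kappa^{g-\eps}.\qedhere
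\]
\end{proof}

\begin{cor}\label{density}
Suppose $g\ge5$. Then $\chi_w$ converges absolutely and is positive. Moreover, uniformly in $c\in\bR$ and $\kappa>0$, we have
\begin{equation}\label{dens}
\mu\{\bx\in V:|\bx|\le1,\ |C(\bx)-c|\le\kappa\}\ll\kappa.
\end{equation}
\end{cor}

\begin{proof}
Differencing twice, integrating by parts and applying Lemma \ref{volume}, we get
\[
|\cI(\gamma)|^4\ll\iint_{|\bx|,|\by|\ll1}(1+|\gamma|\,|\pi M(\bx)\by|)^{-g-1}\d\mu\d\mu\ll(1+|\gamma|)^{\eps-g}.
\]
So $\cI$ is integrable, and the image of $w\d\mu$ under $C$ has a bounded continuous density, whose value at zero is $\chi_w$. The same reasoning applies to any smooth compactly supported weight, giving \eqref{dens}.

Since $g>0$, there is $\bv\in V$ with $|\bv|\le1/4$ and $C(\bv)\ne0$. For all $\bx\in V$ near the origin, $C$ changes sign on the segment from $\bx-\bv$ to $\bx+\bv$. Hence, for small $\kappa$, the set of $\bx\in V$ with $|\bx|\le1/2$ and $|C(\bx)|\le\kappa$ has measure $\gg\kappa$. Therefore $\chi_w>0$.
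\end{proof}

\section{Lattice points in a slab}\label{slab}

We shall often use the following fact. If $\Lambda$ is a discrete subgroup of rank $k$ in a real vector space, $\cK$ is a symmetric convex body and $\lambda\ge1$, then for any $\bv$ we have
\begin{equation}\label{cover}
\#(\Lambda\cap(\bv+\lambda\cK))\ll_k\lambda^k\,\#(\Lambda\cap\cK).
\end{equation}
To see this, cover the relevant section of $\bv+\lambda\cK$ by translates of $\frac12\cK$, and take differences. In particular, each fibre of a homomorphism on $\Lambda$ has $O(1)$ times as many points in $\cK$ as the kernel has.

For $H\ge1$, define
\[
\|\bx\|_H=|H^{-1}\pi\bx+\pi'\bx|_2,\qquad K_H=\{\bx\in\bR^n:\|\bx\|_H\le1\}.
\]
From now on, sums and counts over such sets refer to their integer points. The ellipsoid $K_H$ contains the Euclidean unit ball, so it has $\asymp H^d$ integer points. If $H\le Y$ then $K_H\subseteq K_Y\subseteq(Y/H)K_H$, and $K_Y$ is covered by $O((Y/H)^d)$ translates of $K_H$.

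By Minkowski's second theorem, there is a \emph{reduced basis} $\be_1,\ldots,\be_n$ of $\bZ^n$ for $K_H$ (see \cite[Chapters V and VIII]{Cas}). By this we mean that the numbers $H_i=\max(1,\|\be_i\|_H^{-1})$ satisfy
\begin{equation}\label{reduced}
1\le H_i\le H,\qquad H_1\cdots H_n\asymp H^d,\qquad\Bigl\|\sum_ix_i\be_i\Bigr\|_H\asymp\max_i\frac{|x_i|}{H_i}.
\end{equation}
Any $h$ of the $H_i$, with distinct indices, have product $\gg H^{h-r}$.

The following lemma refines the tangent space argument of \cite{Dav63,DL}. The important feature is that $I$ and $J$ are disjoint.

\begin{lemma}\label{partition}
Fix any basis $\be_1,\ldots,\be_n$ of $\bZ^n$. To each $\bx\in\bZ^n$ one can attach disjoint sets $I,J\subseteq\{1,\ldots,n\}$, with $|I|+|J|=h$, such that:
\begin{enumerate}
\item[(i)] the vectors $M(\bx)\be_j$ $(j\in J)$ are linearly independent;
\item[(ii)] given $I$, $J$ and the coordinates $x_i$ $(i\notin I)$, there are $O_n(1)$ possibilities for $\bx$.
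\end{enumerate}
The implied constant is independent of $C$ and of the basis.
\end{lemma}

\begin{proof}
Let $W=\ker M(\bx)$ and $U=\{\bu:\Phi(\bu,W,W)=0\}$. These spaces are rational, and $C$ vanishes on $U\cap W$. Hence there are $h$ independent linear forms, each of which vanishes on $U$ or on $W$. Apply Laplace expansion to a nonzero $h\times h$ minor of their coefficient matrix. This yields disjoint $I,J$, with $|I|+|J|=h$, such that the span of the $\be_i$ $(i\in I)$ meets $U$ trivially and the span of the $\be_j$ $(j\in J)$ meets $W$ trivially. This gives (i).

Let $k$ be the rank of $M(\bx)$. Suppose that $\bu$ is a small complex vector in the span of the $\be_i$ $(i\in I)$, and that $M(\bx+\bu)$ has rank at most $k$. Taking the Schur complement in a basis adapted to $W$, we find that the restriction of $\Phi(\bu,\cdot,\cdot)$ to $W\times W$ is $O_\bx(|\bu|^2)$. But this restriction is an injective linear function of $\bu$, so $\bu=\bzero$. Thus $\bx$ is an isolated complex zero of the $(k+1)\times(k+1)$ minors of $M$, on the affine space where the coordinates outside $I$ are fixed. B\'ezout's theorem now gives (ii).
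\end{proof}

For $1\le H\le Y\le H^2$, apply Lemma \ref{partition} with a reduced basis for $K_H$, and put
\[
\cY(\bx)=\prod_{j\notin J}(YH_j/H).
\]
The coordinates of $\by\in K_Y$ satisfy $y_j\ll YH_j/H$, so (i) gives
\begin{equation}\label{kernel}
\#\{\by\in K_Y:M(\bx)\by=\bzero\}\ll\cY(\bx).
\end{equation}

\begin{cor}
We have
\begin{equation}\label{bilinear}
\#\{\bx,\by\in K_H:M(\bx)\by=\bzero\}\ll H^{2d+r-h},
\end{equation}
and if $H\le Y\le H^2$ then
\begin{equation}\label{sqrtsum}
H^{-d}\sum_{\bx\in2K_H}\bigl((HY)^rY^{-d}\cY(\bx)\bigr)^{1/2}\ll Y^{-m/2}.
\end{equation}
\end{cor}

\begin{proof}
A given pair $(I,J)$ is attached to $O(H^d\prod_{i\in I}H_i^{-1})$ points $\bx\in2K_H$. By \eqref{kernel} with $Y=H$, it contributes $O(H^{2d}\prod_{i\in I\cup J}H_i^{-1})$ to \eqref{bilinear}, which suffices.

Next, write $Y=H^\theta$ with $1\le\theta\le2$. Then $H_i\ge H_i^{\theta/2}$ and $YH_j/H\ge H_j^\theta$. By \eqref{reduced}, the contribution of $(I,J)$ to \eqref{sqrtsum} is
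\[
\ll Y^r\prod_{i\in I}H_i^{-1}\prod_{j\in J}(YH_j/H)^{-1/2}\le Y^r\prod_{i\in I\cup J}H_i^{-\theta/2}\ll Y^{r-(h-r)/2}=Y^{-m/2}.\qedhere
\]
\end{proof}

\section{Differencing}\label{diff}

Fix a smooth compactly supported function $\psi:\bR^r\to[0,1]$, not identically zero, and put
\[
f(\bx)=w(\bx/P)\psi(\bL(\bx)),\qquad S(\alpha)=\sum_{\bx\in\bZ^n}f(\bx)e(\alpha C(\bx)).
\]
The function $\bu\mapsto f(P\pi\bu+\pi'\bu)$ has bounded support and bounded derivatives of every order, uniformly in $P$. If $F$ is any function with this property, then integration by parts gives
\begin{equation}\label{decay}
\widehat F(\bxi)\ll P^d(1+\|\bxi\|^*)^{-2n-1},
\end{equation}
where $\|\bxi\|^*=|P\pi\bxi+\pi'\bxi|_2$ is the norm dual to $\|\cdot\|_P$. For $\bx\in\bZ^n$, $Y\ge1$ and $A>0$, define
\begin{align*}
T_\bx(\alpha)&=\sum_{\bz\in\bZ^n}f(\bz+\bx)f(\bz)e\bigl(\alpha(C(\bz+\bx)-C(\bz))\bigr),\\
\cN_\bx(Y,A)&=\#\{(\by,\bz)\in\bZ^{2n}:\by\in K_Y,\ \|\alpha M(\bx)\by-\bz\|^*\le A\}.
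\end{align*}
Note the symmetry
\begin{equation}\label{sym}
\sum_{\bx\in K_X}\cN_\bx(Y,A)=\sum_{\by\in K_Y}\cN_\by(X,A).
\end{equation}

\begin{lemma}\label{weyl}
We have
\[
|T_\bx(\alpha)|^2\ll P^d\cN_\bx(P,1),\qquad|S(\alpha)|^4\ll P^{2d}\sum_{\bx\in K_P}\cN_\bx(P,1).
\]
\end{lemma}

\begin{proof}
Differencing again, we have
\[
|T_\bx(\alpha)|^2\le\sum_{\|\by\|_P\ll1}\Bigl|\sum_\bz F(\bz)e(\alpha\bz\cdot M(\bx)\by)\Bigr|,
\]
where $F(\bz)=f(\bz)f(\bz+\bx)f(\bz+\by)f(\bz+\bx+\by)$. By Poisson summation and \eqref{decay}, this is
\[
\ll P^d\sum_{\|\by\|_P\ll1}\sum_{\bz\in\bZ^n}(1+\|\alpha M(\bx)\by-\bz\|^*)^{-2n-1}.
\]
A dyadic decomposition and \eqref{cover} give the first bound. For the second, apply Cauchy's inequality to $|S|^2\le\sum_{\|\bx\|_P\ll1}|T_\bx|$. Then use \eqref{cover}, with $\by$ fixed, to restrict $\bx$ to $K_P$.
\end{proof}

Next we need a version of Davenport's shrinking lemma \cite[Lemma 12.6]{Dav}.

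\begin{lemma}\label{shrink}
Let $0<A,Z\le1$ and $1\le Y\le ZP$. Then
\begin{align}
P^{-d}\cN_\bx(P,A)&\ll Z^{-r}Y^{-d}\cN_\bx(Y,ZA),\label{shrink1}\\
P^{-2d}\sum_{\bx\in K_P}\cN_\bx(P,1)&\ll Z^{-2r}Y^{-2d}\sum_{\bx\in K_Y}\cN_\bx(Y,Z^2).\label{shrink2}
\end{align}
The implied constants depend only on $n$.
\end{lemma}

\begin{proof}
Let $\cK\subset\bR^{2n}$ be the body whose integer points are counted by $\cN_\bx(P,A)$. If $(\by,\bz)$ and $(\by',\bz')$ are integer points of $\frac12\cK$, then by the symmetry of $M(\bx)$ the integer
\[
\by\cdot\bz'-\by'\cdot\bz=\by'\cdot(\alpha M(\bx)\by-\bz)-\by\cdot(\alpha M(\bx)\by'-\bz')
\]
has absolute value at most $1/2$, and so vanishes. These points therefore span an isotropic subspace for a symplectic form, which has dimension at most $n$. Applying \eqref{cover} first in $\bZ^{2n}$ and then in this subspace gives
\[
\cN_\bx(P,A)\ll\#(\bZ^{2n}\cap\tfrac12\cK)\ll Z^{-n}\#(\bZ^{2n}\cap Z\cK)\le Z^{-n}\cN_\bx(ZP,ZA).
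\]
Covering $K_{ZP}$ by $O((ZP/Y)^d)$ translates of $K_Y$ and using \eqref{cover} yields \eqref{shrink1}. To get \eqref{shrink2}, apply \eqref{shrink1}, then \eqref{sym}, and then \eqref{shrink1} again.
\end{proof}

We now introduce rational approximations. Let $R,\Gamma\in\{1,2,4,\ldots\}$ and $\phi=\Gamma P^{-3}$ satisfy
\begin{equation}\label{range}
R\le P^{6/5},\qquad R\phi\le P^{-6/5}.
\end{equation}
In particular $R^2\phi\le1$. Define
\[
\Sigma(R,\Gamma)=P^{3-d}\sum_{R\le q<2R}\sum_{\substack{a\bmod q\\(a,q)=1}}\int|S(a/q+\beta)|\d\beta.
\]
Here the integral is over $\phi\le|\beta|<2\phi$ if $\Gamma>1$, and over $|\beta|<2\phi$ if $\Gamma=1$. Our main task is to prove that, for some $\delta>0$,
\begin{equation}\label{goal}
\Sigma(R,\Gamma)\ll(R\Gamma)^{-\delta}.
\end{equation}
Whenever $R$ and $\Gamma$ are present, we assume that $\alpha=a/q+\beta$, where
\begin{equation}\label{alpha}
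(a,q)=1,\quad R\le q<2R,\quad|\beta|\le4\phi,\quad\text{and }|\beta|\ge\phi/2\text{ if }\Gamma>1.
\end{equation}

Let $\nu(B,A)$ count the pairs $(b,z)\in\bZ^2$ with $|b|\le B$ and $|\alpha b-z|\le A$. For such a pair, $ab-qz=q(\alpha b-z)-q\beta b$. Two pairs with the same value of $ab-qz$ differ by a multiple of $(q,a)$. Hence
\begin{equation}\label{nu}
\nu(B,A)\ll(1+RA+R\phi B)\Bigl(1+\min\Bigl(\frac BR,\frac A{R|\beta|}\Bigr)\Bigr).
\end{equation}

\begin{lemma}\label{pigeon}
Let $H,Y\ge1$, $\bx\in2K_H$ and $B=HY$. Then
\begin{equation}\label{P1}
\cN_\bx(Y,A)\ll\nu(B,A)^r\,\nu(B,A/P)^d\,\#\{\by\in K_Y:M(\bx)\by=\bzero\}.
\end{equation}
If $RA\ll P$ and $R\phi B\ll1$, then also
\begin{equation}\label{P2}
\cN_\bx(Y,A)\ll(1+RA)^r\,\#\{\by\in K_Y:q\mid M(\bx)\by,\ |\beta\pi M(\bx)\by|\le A/P\}.
\end{equation}
\end{lemma}

\begin{proof}
For $(\by,\bz)$ counted by $\cN_\bx(Y,A)$, put $\bb=M(\bx)\by$ and $\bxi=\alpha\bb-\bz$. Then $|\bb|\ll B$, $|\bxi|\le A$ and $|\pi\bxi|\le A/P$. Choose $r$ of the standard coordinates which parametrise $V^\perp$. For each of these there are $O(\nu(B,A))$ choices of $(b_i,z_i)$. Once they are made, every other $\xi_i$ is confined to an interval of length $O(A/P)$, leaving $O(\nu(B,A/P))$ choices of $(b_i,z_i)$. Applying \eqref{cover} to the fibres of $(\by,\bz)\mapsto(\bb,\bz)$ gives \eqref{P1}.

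Under the further hypotheses, the integer vector $\bu=a\bb-q\bz=q\bxi-q\beta\bb$ satisfies $|\pi\bu|\ll1$ and $|\pi'\bu|\ll1+RA$. It therefore takes $O((1+RA)^r)$ values, and by \eqref{cover} it suffices to count the fibre $\bu=\bzero$. There $q\mid\bb$ and $\bxi=\beta\bb$.
\end{proof}

\section{Two Weyl estimates}

The first estimate combines the $h$-invariant with the geometry of $C$ on $V$. It is valid whatever the sign of $m$.

\begin{lemma}\label{W1}
We have $|P^{-d}S(\alpha)|^4\ll R^{-m/2}(\Gamma^{-1}+R\phi^{1/2})^{g-\eps}$.
\end{lemma}

\begin{proof}
Put
\[
H=R^{1/2},\qquad X=\min(P,(R\phi)^{-1/2}),\qquad Z=\max(X/P,R^{-1/2}).
\]
Then $H\le X\le ZP$, $Z\le1$, $1\le RZ^2\le P$ and $R\phi X^2\le1$. By Lemma \ref{weyl}, \eqref{shrink2} and \eqref{P2}, we have
\begin{equation}\label{W1a}
|P^{-d}S(\alpha)|^4\ll R^rX^{-2d}\,\#\{\bx,\by\in K_X:q\mid M(\bx)\by,\ |\beta\pi M(\bx)\by|\le Z^2/P\}.
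\end{equation}
The pairs counted here satisfy $|\pi M(\bx)\by|\ll X^2(\Gamma^{-1}+P^{-1})$. This is trivial if $\Gamma=1$, and otherwise follows from $|\beta|\gg\phi$ on considering the two possible values of $X$.

Tile $V$ by cubes of side $H$, and divide $K_X$ into cells according to the cube containing $\pi\bx$. If a pair of cells contributes to \eqref{W1a}, then $|\pi M(\bx)\by|\ll\kappa X^2$ throughout the corresponding pair of cubes, where $\kappa=\Gamma^{-1}+P^{-1}+H/X$. By Lemma \ref{volume}, there are $O((X/H)^{2d}\kappa^{g-\eps})$ such pairs of cells. Applying \eqref{cover} to $\by$ and then to $\bx$, we see that each contributes
\[
\ll\#\{\bx,\by\in K_H:q\mid M(\bx)\by\}.
\]
Here $M(\bx)\by/q$ takes $O(1)$ values, so this is $O(H^{2d+r-h})$ by \eqref{cover} and \eqref{bilinear}. Altogether $|P^{-d}S(\alpha)|^4\ll R^{-m/2}\kappa^{g-\eps}$.

Finally $H/X=\max(R^{1/2}/P,R\phi^{1/2})$ and $R^{1/2}/P\le R^{2/3}/P=\Gamma^{-1/3}(R\phi^{1/2})^{2/3}$. Hence $\kappa\ll\Gamma^{-1}+R\phi^{1/2}$.
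\end{proof}

\begin{lemma}\label{W2}
Suppose that $\Gamma>1$, and that $R\Gamma\ge P^{3/2}$ or $R^2\Gamma\ge P^2$. Then
\[
|P^{-d}S(\alpha)|^4\ll\min(R\Gamma,(R\phi)^{-1})^{-m/2}.
\]
\end{lemma}

\begin{proof}
Let $B=X^2$ be the minimum in question, so that $R\le B\le P^{3/2}$ and $R\phi B\le1$. Put $Z=X/P$ and $A=Z^2$. Since $RA/P\le1$ and $A/(PR\phi)\le1$, the bound \eqref{nu} gives $\nu(B,A/P)\ll1$.

We claim that $\nu(B,A)\ll AB$. If $RA\ge1$, this is immediate from \eqref{nu}. Otherwise our hypotheses force $B=(R\phi)^{-1}\ge P^{6/5}$. Then $AB\ge1$, and \eqref{nu} gives $\nu(B,A)\ll1+AB\ll AB$.

Now Lemma \ref{weyl}, \eqref{shrink2}, \eqref{P1} and \eqref{bilinear} yield
\[
|P^{-d}S(\alpha)|^4\ll Z^{-2r}(AB)^rX^{r-h}=X^{-m}.\qedhere
\]
\end{proof}

\section{A mean value estimate}

In this section we assume that $m\ge14$, so that $g\ge10$ by Lemma \ref{weights}. For $1\le H\le P$, put
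\[
\Theta_H(\alpha)=(HP)^{-d}\sum_{\bx\in2K_H}|T_\bx(\alpha)|,\qquad
\Theta(H)=R^{-1}\sum_{R\le q<2R}\sup_{a,\beta}\Theta_H(a/q+\beta),
\]
where the supremum is subject to \eqref{alpha}. Heath-Brown's mean square argument uses a lower bound for a partial derivative of $C$. None is available on the support of $w$, and we use \eqref{dens} instead.

\begin{lemma}\label{MV}
We have $\Sigma(R,\Gamma)^2\ll H^\eps R^4\Gamma^2(\Gamma^{-1}+H/P)(\Theta(H)+H^{-14})$.
\end{lemma}

\begin{proof}
Let $\fa$ be an interval of length $\asymp\phi$, and let $\fa^*$ be the concentric interval of twice the length. By Cauchy's inequality, it suffices to prove that
\begin{equation}\label{MV1}
\int_\fa|S(\alpha)|^2\d\alpha\ll\phi P^{2d}H^\eps(\Gamma^{-1}+H/P)\Bigl(\sup_{\fa^*}\Theta_H+H^{-14}\Bigr).
\end{equation}
Let $S_\bz(\alpha)$ be the average of $f(\bz+\bx)e(\alpha C(\bz+\bx))$ over the integer points $\bx\in K_H$. Then $S=\sum_\bz S_\bz$, where $\|\bz\|_P\ll1$, and expanding the square gives
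\begin{equation}\label{MV2}
\sum_\bz|S_\bz(\alpha)|^2\ll P^d\Theta_H(\alpha)\ll P^d.
\end{equation}

Fix a Schwartz function $\Omega_0\ge0$, which is at least $1$ on $[-1,1]$ and whose Fourier transform has compact support. Put $\lambda=\phi H^{-\eps}$. For $\alpha_0\in\fa$, let $\Omega(\alpha)=\Omega_0((\alpha-\alpha_0)/\lambda)$. The frequencies of $S_\bz$ lie within $O(HP^2)$ of $C(\bz)$. Hence $\int\Omega S_\bz\overline{S_{\bz'}}\d\alpha=0$ unless
\[
|C(\bz')-C(\bz)|\ll B,\qquad\text{where }B=\lambda^{-1}+HP^2.
\]
For fixed $\bz$, there are $O(BP^{d-3})$ such $\bz'$. Indeed, each unit cube in $V$ contains $\pi\bz'$ for $O(1)$ of them, and $C=C(\bz')+O(P^2)$ on that cube, so the claim follows from \eqref{dens} after rescaling. Since $2|S_\bz S_{\bz'}|\le|S_\bz|^2+|S_{\bz'}|^2$, we obtain
\[
\int\Omega|S|^2\d\alpha\ll BP^{d-3}\int\Omega\sum_\bz|S_\bz|^2\d\alpha\ll BP^{2d-3}\lambda\Bigl(\sup_{\fa^*}\Theta_H+H^{-14}\Bigr).
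\]
Here we used \eqref{MV2}, and the rapid decay of $\Omega$ outside $\fa^*$. Summing over $O(H^\eps)$ points $\alpha_0$ gives \eqref{MV1}.
\end{proof}

\begin{lemma}\label{vdC}
Suppose that either $H_0=R^{1/3}$, or else
\[
\Gamma>1,\qquad R^2\Gamma\ge P^2,\qquad H_0=P(R\phi)^{1/2}\ge R^{1/3}.
\]
Then $\Theta(H_0)\ll H_0^{-14}$. Moreover, if
\begin{equation}\label{Hcond}
H_0\le H\le H_0^{3/2},\qquad H^2\le P,\qquad RH^2\le P^2,\qquad R\phi H^3\le1,
\end{equation}
then
\[
\Theta(H)\ll H^{-14}+P^\eps H^2R^{-1}(H/H_0^3)^7.
\]
\end{lemma}

\begin{proof}
In both cases $H_0\le P^{2/5}$, by \eqref{range}. Let $H_0\le H\le H_0^{3/2}$, and put
\[
B=H_0^3,\qquad Y=B/H,\qquad Z=\max(H_0^2/P,1/R).
\]
Then $H\le Y\le H^2$, $Y\le ZP\le P$, $1\le RZ\le P$, $R\phi B\le1$ and $B\ge R$. In the first case $B=R$, and in the second $Z=R\phi P$. Thus \eqref{nu} gives $\nu(B,Z/P)\ll1$ and $\nu(B,Z)\ll BZ$. For $\bx\in2K_H$, Lemma \ref{weyl}, \eqref{shrink1}, \eqref{P1} and \eqref{kernel} now yield
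\begin{equation}\label{Tbound}
|P^{-d}T_\bx(\alpha)|^2\ll(HY)^rY^{-d}\cY(\bx).
\end{equation}
Taking $H=H_0$ and using \eqref{sqrtsum} proves the first assertion.

Now assume \eqref{Hcond}. We show that, for most $q$, the bound \eqref{Tbound} also holds with $Y=H^2$. For this value of $Y$, apply \eqref{shrink1} and \eqref{P2} with $Z=\max(H^2/P,1/R)$. This gives
\[
|P^{-d}T_\bx(\alpha)|^2\ll R^rY^{-d}\,\#\{\by\in K_Y:q\mid M(\bx)\by\},
\]
and we note that $R\le HY$. Let $\Delta(\bx)$ be a nonzero $|J|\times|J|$ minor of the matrix with columns $M(\bx)\be_j$ $(j\in J)$, taking $\Delta(\bx)=1$ if $J$ is empty. Then $|\Delta(\bx)|\le P^{O(1)}$. Write $q=q_1q_2$, where $q_2$ is the largest divisor of $q$ coprime to $\Delta(\bx)$. The congruence determines the coordinates $y_j$ $(j\in J)$ modulo $q_2$ in terms of the others, and $y_j\ll Y$. If $q_2\ge Y$, it therefore has $O(\cY(\bx))$ solutions, and \eqref{Tbound} follows.

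For each $\bx$, there are $O(P^\eps)$ integers $q_1<2R$ composed of primes dividing $\Delta(\bx)$. Hence only $O(P^\eps H^2)$ moduli $q$ have $q_2<H^2$. For these we use \eqref{Tbound} with $Y=H_0^3/H$. Summing over $q$, and then over $\bx$ by means of \eqref{sqrtsum}, completes the proof.
\end{proof}

\section{The minor arcs}\label{minor}

\begin{lemma}\label{minorlemma}
If $m\ge14$ then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Write $R=P^s$, $\Gamma=P^t$ and $\Sigma=\Sigma(R,\Gamma)$. By \eqref{range}, we have $s\le6/5$ and $s+t\le9/5$, so it is enough to bound $\Sigma$ by a fixed negative power of $P$. Recall that $g\ge10$, and note that $\Sigma\ll R^2\Gamma\sup|P^{-d}S(\alpha)|$.

\emph{Case 1: $t\le s/2$.} Use Lemmas \ref{MV} and \ref{vdC} with $H=H_0=R^{1/3}$. As $\Gamma H\le R^{5/6}\le P$, we get $\Sigma^2\ll R^{\eps-2/3}\Gamma\le R^{\eps-1/6}$. This suffices, since $\Gamma\le R^{1/2}$.

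\emph{Case 2: $t>s/2$ and $s+t\le3/2$.} Here $R<\Gamma^2$. If $2s+t\ge2$, then Lemma \ref{W2} gives $\Sigma\ll R^{1/4}\Gamma^{-3/4}\le\Gamma^{-1/4}$. If $2s+t<2$, then
\[
11s+9t=2(2s+t)+7(s+t)\le29/2,
\]
and Lemma \ref{W1} gives
\[
\Sigma\ll R^{1/4}\Gamma^{\eps-3/2}+P^{(11s+9t-15)/4+\eps}\ll\Gamma^{\eps-1}+P^{\eps-1/8}.
\]

\emph{Case 3: $t>s/2$ and $s+t>3/2$.} Put
\[
E=15s+11t-21,\qquad D_1=t-2s/3,\qquad D_2=(11-5s-9t)/2,\qquad D=\min(D_1,D_2),
\]
and fix a small absolute constant $\delta_0>0$. Lemma \ref{W2} gives $\Sigma\ll P^{E/4}$, so we may assume that $E\ge-\delta_0$. Then $4(2s+t)=E+7(3-s-t)>8$. We may therefore apply Lemma \ref{vdC} with
\[
H_0=\max(R^{1/3},P(R\phi)^{1/2})=P^{\max(s/3,\,(s+t-1)/2)}.
\]
Each of the inequalities $s/3\ge(s+t-1)/2$, $\Gamma^{-1}\ge H_0/P$ and $D_1\le D_2$ is equivalent to $s+3t\le3$. Considering the two possibilities, we find that
\[
R^4\Gamma^2(\Gamma^{-1}+H_0/P)H_0^{-14}\asymp P^D.
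\]
Lemma \ref{MV} with $H=H_0$ now gives $\Sigma^2\ll P^{D+\eps}$, so we may also assume that $D\ge-\delta_0$.

The inequalities $D_1,D_2,E\ge0$ define the triangle with vertices
\[
(s,t)=(63/67,42/67),\quad(1,2/3),\quad(17/20,3/4),
\]
and we have the identity $240D_1+134D_2+33E=44$. As $\delta_0$ is small and $44/374<0.12$, it follows that
\[
0.84\le s\le1.01,\qquad0.62\le t\le0.76,\qquad D\le0.12.
\]
Hence $P^{0.28}\le H_0\le P^{0.385}$, and $H=H_0P^{0.01}$ satisfies \eqref{Hcond}. Also
\[
H_0^2/R=P^{-\min(s/3,\,1-t)}\le P^{-0.24}.
\]
Lemmas \ref{MV} and \ref{vdC} finally yield
\[
\Sigma^2\ll P^{D+\eps}\bigl(P^{-0.13}+P^{0.1}H_0^2/R\bigr)\ll P^{\eps-0.01}.\qedhere
\]
\end{proof}

\section{The asymptotic formula}\label{major}

Theorem \ref{thm1} follows from Lemmas \ref{weights} and \ref{minorlemma}, together with the next lemma. This is the only place where we need \eqref{irr}, beyond the linear independence of the $L_i$.

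\begin{lemma}\label{finish}
Assume \eqref{irr}, that $h\ge10$ and $g\ge5$, and that \eqref{goal} holds for every choice of $\psi$. Then the conclusions of Theorem \ref{thm1} are valid.
\end{lemma}

\begin{proof}
Fix $q$ and $a$, let $\gamma$ lie in a bounded set, and put $F(\bx)=f(\bx)e(\gamma C(\bx/P))$. Poisson summation gives
\[
S(a/q+\gamma P^{-3})=q^{-n}\sum_{\by\bmod q}e(aC(\by)/q)\sum_{\bz\in\bZ^n}e(\bz\cdot\by/q)\widehat F(\bz/q).
\]
By \eqref{irr}, we have $\pi\bz\ne\bzero$ for every nonzero $\bz\in\bZ^n$, so $\|\bz/q\|^*\to\infty$ as $P\to\infty$. Also $\|\bz/q\|^*\ge|\bz|/q$. By \eqref{decay} and dominated convergence, the terms with $\bz\ne\bzero$ contribute $o(P^d)$. Moreover $P^{-d}\widehat F(\bzero)\to\cI(\gamma)\int\psi$. Thus, uniformly in $\gamma$,
\begin{equation}\label{limit}
P^{-d}S(a/q+\gamma P^{-3})\to q^{-n}S_{q,a}\,\cI(\gamma)\int\psi.
\end{equation}

Letting $P\to\infty$ in \eqref{goal}, with $R$ fixed and $\Gamma=1$, and noting that $\cI(0)>0$, we deduce that
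\[
\sum_{R\le q<2R}\sum_{(a,q)=1}q^{-n}|S_{q,a}|\ll R^{-\delta}.
\]
So $\fS$ converges absolutely. It is then positive provided that $C$ has a nonsingular zero over every $\bQ_p$. This holds for any cubic form that cannot be written in fewer than ten variables, and hence whenever $h\ge10$; see \cite[Chapters 17 and 18]{Dav}. Corollary \ref{density} deals with $\chi_w$.

Let $Q\ge2$ be a fixed power of two. Let $\fM\subset\bR/\bZ$ be the union of the arcs $|\alpha-a/q|<QP^{-3}$ with $q<Q$ and $(a,q)=1$. By Dirichlet's theorem with parameter $P^{6/5}$, each $\alpha\notin\fM$ is accounted for in some $\Sigma(R,\Gamma)$ satisfying \eqref{range} with $R\Gamma\ge Q$. By \eqref{goal} and \eqref{limit}, we therefore have
\[
P^{3-d}\int_0^1S(\alpha)\d\alpha=\sum_{q<Q}\sum_{(a,q)=1}q^{-n}S_{q,a}\int_{-Q}^Q\cI(\gamma)\d\gamma\int\psi+O(Q^{-\delta/2})+o_Q(1).
\]
Letting $P\to\infty$ and then $Q\to\infty$ gives
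\[
P^{3-d}\sum_{C(\bx)=0}w(\bx/P)\psi(\bL(\bx))\to\fS\chi_w\int\psi.
\]
The indicator function of $\{\bu\in\bR^r:|\bu-\btau|<\eta\}$ lies between two admissible functions $\psi$ whose integrals are arbitrarily close to $(2\eta)^r$. This proves \eqref{asymp}.
\end{proof}

\section{Many inequalities}\label{many}

In this section we prove Theorem \ref{thm2}. We first sharpen the bound $g\ge2m/3$, using the existence of large rational linear spaces on cubic hypersurfaces. The next lemma and its proof are essentially due to Wooley \cite{Woo}.

\begin{lemma}\label{linear}
A rational cubic form in $k$ variables vanishes on a rational subspace of dimension at least $\sqrt{2k/5}-O(1)$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
We use two facts about $\bQ(i)$. Any $j$ quadratic forms in more than $2j(j+1)$ variables have a common nontrivial zero \cite{Leep}, and any cubic form in $16$ variables has a nontrivial zero \cite{Ple}.

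Let $W$ be a rational subspace of greatest dimension $j$ on which the form vanishes, and let $\Phi$ be the associated trilinear form. Suppose that $k>5j^2/2+c(j+1)$, with $c$ a large absolute constant. In a rational complement to $W$, impose the $j(j+1)/2$ linear conditions $\Phi(W,W,\bv)=0$. Repeated use of the first fact gives a $16$-dimensional space over $\bQ(i)$ on which the $j$ quadratic conditions $\Phi(W,\bv,\bv)=0$ also hold. The second fact gives a zero $\bv\ne\bzero$ of the cubic form in this space.

The form now vanishes on the span of $W$ and $\bv$. By maximality this span is not rational, so $\bv$ and $\overline\bv$ are independent. On the rational space spanned by $W$, $\bv$ and $\overline\bv$, the form either vanishes or has two distinct conjugate linear factors, and hence a third factor which is rational. Either way it vanishes on a rational space of dimension $j+1$, a contradiction.
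\end{proof}

\begin{lemma}\label{gbig}
We have $h+0.59\sqrt h\le3r+3g/2+O(1)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
In Lemma \ref{weights}, let $n_1,n_2,n_3$ count the weights in $[0.94,1)$, $[1,1.03)$ and $[1.03,\infty)$ respectively. We already know that $h\le n_2+n_3$. Next, $\Phi(\bb_i,\bb_j,\bb_k)=0$ if $\omega_i<0.94$ and $\omega_j,\omega_k<1.03$. Applying Lemma \ref{linear} to the span of the $\bb_i$ in the second class, and adjoining the $\bb_i$ with $\omega_i<0.94$, we obtain
\[
h\le n_1+n_2+n_3-\sqrt{2n_2/5}+O(1).
\]
Combining these two bounds with weights $0.06$ and $0.94$ gives
\[
h\le0.94n_1+n_2+n_3-0.59\sqrt{n_2}+O(1)\le\sum_i\omega_i-0.03n_3-0.59\sqrt{n_2}+O(1).
\]
The result follows, since $\sqrt{n_2}\ge\sqrt h-\sqrt{n_3}$.
\end{proof}

We also need a Weyl estimate that remains nontrivial when $m<0$. We obtain one by discarding the shortest directions of the slab.

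\begin{lemma}\label{W3}
If $h>5r/2$ then $P^{-d}S(\alpha)\ll R^{-(h-5r/2)/40}$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Put $H=R^{2/3}\le P$ and $Y=R^{2/5}$, and take a reduced basis for $K_H$, ordered so that $H_i\ge Y$ exactly when $i\le k$. By \eqref{reduced} we have $H^{n-r}\ll H^{n-2(n-k)/5}$, so $n-k\le5r/2$. For $i\le k$, we have $\|\be_i\|_P\le1/Y$ and $|\be_i|\le H/Y=R^{4/15}$. The form
\[
C'(y_1,\ldots,y_k)=C(y_1\be_1+\cdots+y_k\be_k)
\]
thus has coefficients $O(R^{4/5})$, and $h(C')\ge h-5r/2$. Let $M'$ be its Hessian.

By Lemma \ref{weyl}, the quantity $|P^{-d}S(\alpha)|^4$ is $O(P^{-2d})$ times the number of $\bx,\by\in K_P$ such that $\alpha\Phi(\bx,\by,\be_i)$ lies within $1/Y$ of an integer for every $i\le k$. Tile $\bZ^n$ by translates of $\{\sum_{i\le k}y_i\be_i:0\le y_i<Y\}$. The tiles that meet $K_P$ lie in a bounded dilate of $K_P$, so there are $O(P^d/Y^k)$ of them. Taking differences within a tile, first in $\by$ and then in $\bx$, gives
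\[
|P^{-d}S(\alpha)|^4\ll Y^{-2k}\,\#\{\bx,\by,\bz\in\bZ^k:|\bx|,|\by|\le Y,\ |\alpha M'(\bx)\by-\bz|\le4/Y\}.
\]

Let $X=R^{1/10}$. We apply \eqref{cover}, and then \eqref{shrink2} with $(C',k,0,Y,X)$ in place of $(C,n,r,P,Y)$ and with $Z=X/Y$. Since $X^2/Y^3=1/R$, the right hand side is
\[
\ll X^{-2k}\,\#\{\bx,\by,\bz\in\bZ^k:|\bx|,|\by|\le X,\ |\alpha M'(\bx)\by-\bz|\le1/R\}.
\]
Here $M'(\bx)\by\ll R$, and $\nu(R,1/R)\ll1$ by \eqref{nu}, so $(M'(\bx)\by,\bz)$ takes $O(1)$ values. By \eqref{cover}, it suffices to count solutions to $M'(\bx)\by=\bzero$. Lemma \ref{partition}, which is uniform in the form, shows that there are $O(X^{2k-h(C')})$ of these. Hence $|P^{-d}S(\alpha)|^4\ll X^{-(h-5r/2)}$.
\end{proof}

Now suppose that $h\ge3r-\sqrt r$, where $r$ exceeds a suitable absolute constant. Since $0.59\sqrt3>1.02$, Lemma \ref{gbig} gives $g\ge33$. The geometric mean of the bounds in Lemmas \ref{W1} and \ref{W3} then gives
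\[
P^{-d}S(\alpha)\ll R^{-r/160-3m/40}(\Gamma^{-1}+R\phi^{1/2})^4\ll R^{-7}(\Gamma^{-4}+R^4\phi^2),
\]
because $m\ge-\sqrt r$. By \eqref{range}, we deduce that
\[
\Sigma(R,\Gamma)\ll R^{-5}\Gamma^{-3}+P^3\phi^3\ll R^{-5}\Gamma^{-3}+P^{-3/5}.
\]
This confirms \eqref{goal}, and Theorem \ref{thm2} follows from Lemma \ref{finish}.

\section{An obstruction}\label{obstruction}

Finally, we prove Theorem \ref{thm3}. For $r=1$ our form is a multiple of a cubic norm form. As observed in \cite{KP}, such a form has $h$-invariant three although it vanishes on a hyperplane over an extension field.

Let $n=3r$, $\theta=2^{1/3}$ and $\zeta=\theta e(1/3)$. For $1\le i\le r$, put
\[
L_i=x_i+\theta x_{r+i}+\theta^2x_{2r+i},\qquad Z_i=x_i+\zeta x_{r+i}+\zeta^2x_{2r+i}.
\]
If $\balp\cdot\bL$ is rational, then $\alpha_i$ and $\alpha_i\theta$ are both rational for each $i$, so \eqref{irr} holds. The $3r$ forms $L_i,Z_i,\overline Z_i$ are linearly independent. Let $\cT$ be the complex vector space, of dimension $r^3$, spanned by the products $L_iZ_j\overline Z_l$. It is stable under Galois conjugation, so its rational forms are dense among its real forms. The real forms in $\cT$ are those of the shape
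\begin{equation}\label{herm}
C=\sum_{i\le r}L_i\,\mathcal H_i(\mathbf Z),
\end{equation}
where $\mathcal H_1,\ldots,\mathcal H_r$ are Hermitian forms in $\mathbf Z=(Z_1,\ldots,Z_r)$.

Let $k=\lfloor\sqrt{18r}\rfloor$. Call a form in $\cT$ \emph{special} if it vanishes identically in $\bt\in\bC^k$ under a substitution
\[
\bL=A_0\bt,\qquad\mathbf Z=A_1\bt,\qquad\overline{\mathbf Z}=A_2\bt,
\]
where $A_0,A_1,A_2$ are complex $r\times k$ matrices of rank $k$. For fixed matrices, this substitution maps $\cT$ onto the space of all cubic forms in $\bt$. The special forms therefore lie in a variety of dimension at most
\[
3rk+r^3-\frac{k(k+1)(k+2)}6<r^3.
\]
Hence we can choose an integral form \eqref{herm} which is not special, and for which $\mathcal H_1$ is positive definite.

Suppose that $C$ vanishes on a subspace $W$ of $\bQ^n$. If $\bL(W)$ contained $k$ vectors that are linearly independent over $\bQ(\theta)$, then these vectors and their conjugates would supply matrices $A_0,A_1,A_2$ showing that $C$ is special. So $\bL(W)$ spans a space of dimension less than $k$ over $\bQ(\theta)$. As $\bL$ is injective on $\bQ^n$, we conclude that $\dim W<3k<13\sqrt r$. Therefore $h(C)>3r-13\sqrt r$.

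Take $\btau=(1,0,\ldots,0)$, and choose $\eta\in(0,1)$ so small that $\sum_iu_i\mathcal H_i$ is positive definite whenever $|\bu-\btau|<\eta$. If $\bx\in\bZ^n$ satisfies \eqref{system}, then \eqref{herm} forces $\mathbf Z(\bx)=\bzero$. Since $1,\zeta,\zeta^2$ are linearly independent over $\bQ$, this means that $\bx=\bzero$. But then $|\bL(\bx)-\btau|=1>\eta$. This contradiction completes the proof of Theorem \ref{thm3}.

\end{document}
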